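\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\BI}{\mathcal{BI}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\FinBW}{\mathrm{FinBW}}

\begin{document}

\title{Unboring ideals and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For an ideal $\I$ on $\omega$, the class $\FinBW(\I)$ consists of the Hausdorff spaces in which every sequence converges along some set outside $\I$. A.~Kwela proved under CH that this class has an uncountable separable member exactly when $\I$ is unboring, that is, not Kat\v{e}tov above the ideal $\BI$.

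We give a short proof by counting. We fix $2^{\aleph_1}$ Mr\'{o}wka spaces, which do not depend on $\I$, and check that for unboring $\I$ a single sequence can exclude at most one of them from $\FinBW(\I)$. The proof needs only $2^{\aleph_0}<2^{\aleph_1}$ in place of CH. We also show that some hypothesis beyond ZFC is necessary.
\end{abstract}

\maketitle

\section{Introduction}

By an ideal we mean a family of subsets of a countably infinite set which is closed under subsets and finite unions, contains the finite sets and does not contain the whole set. Only the isomorphism type of an ideal will matter, so we take the underlying set to be $\omega$ unless another one is named. All spaces are Hausdorff.

An ideal provides a notion of a large subsequence, and with it a strong form of sequential compactness.

\begin{definition}[{\cite[Definition 1.1]{Kwela}}]
A space $X$ belongs to $\FinBW(\I)$ if every $f:\omega\to X$ has a convergent subsequence $f|B$ with $B\notin\I$.
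\end{definition}

Such spaces were considered by M.~Kojman \cite{Kojman} for the van der Waerden ideal and by J.~Fla\v{s}kov\'{a} \cite{Flaskova} for $F_\sigma$ ideals. The standard way of producing examples comes from M.~Kojman and S.~Shelah \cite{KS}: assuming CH, one lists the sequences in order type $\omega_1$ and builds a Mr\'{o}wka space by taking care of them one at a time.

A.~Kwela \cite[Theorem 6.6]{Kwela} determined for which ideals this can be done. He introduced an ideal $\BI$ and showed that, under CH, $\FinBW(\I)$ has an uncountable separable member if and only if it contains an uncountable Mr\'{o}wka space, if and only if $\BI\not\leq_K\I$. To obtain the space, he characterizes the Mr\'{o}wka spaces in $\FinBW(\I)$ in terms of sequences of integers, runs the Kojman--Shelah recursion for $\I$, and deduces uncountability from the maximality of the resulting almost disjoint family \cite[Proposition 5.1, Lemma 5.2 and Theorem 5.3]{Kwela}. Results of \cite{Kwela} have since been extended to partition regular functions \cite{Unified, Regular} and to countable compact spaces of any rank \cite{Critical}, but we know of no other proof of this theorem.

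Our proof does not build a space for the given ideal. Each branch of the classical binary tree of almost decreasing sets of height $\omega_1$ determines a Mr\'{o}wka space. Two branches split at a countable level, so they can be compared by means of a countable family of sets, and countable families are just what an unboring ideal can handle. It follows that no sequence is a counterexample for two branches. If there are more branches than sequences, we are done. Thus we need no list of sequences, no diagonalization, no characterization of Mr\'{o}wka spaces and no maximality, and CH is weakened to $2^{\aleph_0}<2^{\aleph_1}$.

The tree is the one from the usual proof that $2^\kappa=\cc$ for infinite $\kappa<\mathfrak{t}$ (see \cite[Section 6]{Blass}). This way of using $2^{\aleph_0}<2^{\aleph_1}$ is in the spirit of F.~B.~Jones's lemma \cite{Jones} and of the weak diamond of K.~Devlin and S.~Shelah \cite{DS}. The two lemmas of Section 4 come from \cite{Kwela}, and we prove them directly from the definition of $\BI$. No result of the cited papers is assumed.

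Section 2 fixes the notation. Sections 3 and 4 contain three short lemmas, Section 5 contains the counting argument, and Kwela's theorem is deduced in Section 6. In Section 7, which is not needed for that proof, we show that the theorem cannot be proved in ZFC.

\section{Preliminaries}

We write $\cc=2^{\aleph_0}$. A set $A$ is almost contained in $B$, in symbols $A\subseteq^* B$, if $A\setminus B$ is finite.

\subsection{The critical ideal}

For ideals $\J$ on $M$ and $\I$ on $\omega$, the relation $\J\leq_K\I$ holds if it has a witness, that is, a function $g:\omega\to M$ with $g^{-1}[E]\in\I$ for all $E\in\J$.

In $\omega^3$, call the sets $\{i\}\times\omega^2$ \emph{planes} and the sets $\{(i,j)\}\times\omega$ \emph{lines}. In these terms \cite[Definition 4.1]{Kwela} reads as follows.

\begin{definition}
A set $E\subseteq\omega^3$ belongs to $\BI$ if it has infinite intersection with only finitely many lines and only finitely many planes.
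\end{definition}

An ideal $\I$ is \emph{boring} if $\BI\leq_K\I$, and \emph{unboring} otherwise (see also Remark \ref{bijection}). Splitting off first the exceptional lines and then the exceptional planes, we see that the members of $\BI$ are the finite unions of sets of three kinds:
\begin{enumerate}
\item subsets of a line;
\item subsets of a plane which have finite intersection with every line;
\item sets which have finite intersection with every plane.
\end{enumerate}

\subsection{Mr\'{o}wka spaces}

An AD family is a family of infinite subsets of $\omega$ with pairwise finite intersections. The Mr\'{o}wka space of an infinite AD family $\cA$ is $\Phi(\cA)=\omega\cup\cA\cup\{\infty\}$ with the following topology. Integers are isolated, the sets $\{A\}\cup(A\setminus F)$ form a base at $A\in\cA$, and the complements of the sets $F\cup\cG\cup\bigcup\cG$ form a base at $\infty$. Here $F\subseteq\omega$ and $\cG\subseteq\cA$ are finite.

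This space is Hausdorff and $\omega$ is dense in it. By the description of the neighborhoods, a finite-to-one sequence in $\Phi(\cA)$ converges
\begin{itemize}
\item[(C1)] to $A\in\cA$, if its range is contained in $A$;
\item[(C2)] to $\infty$, if its range has finite intersection with every member of $\cA$.
\end{itemize}

\section{Boring spaces}

Following \cite{Kwela}, we call a sequentially compact space \emph{boring} if only finitely many of its points are limits of injective sequences. Note that all spaces in $\FinBW(\I)$ are sequentially compact. The next lemma is the only fact about boring spaces that we need.

\begin{lemma}
\label{limits}
Let $X$ be an uncountable sequentially compact space with a countable dense set $D$. Then the set $L$ of limits of injective sequences in $D$ is uncountable. In particular, $X$ is not boring.
\end{lemma}

\begin{proof}
Suppose that $L$ is countable and pick $x\notin D\cup L$. As $X$ is Hausdorff, $x$ has open neighborhoods $U_0\supseteq U_1\supseteq\ldots$ with $L\cap\bigcap_n\overline{U_n}=\emptyset$. Each $U_n\cap D$ is infinite, so we can choose distinct points $d_n\in U_n\cap D$. Some subsequence of $(d_n)$ converges, and its limit lies in $L\cap\bigcap_n\overline{U_n}$, a contradiction.
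\end{proof}

\section{Boring ideals}

This section has one lemma for unboring ideals and one for boring ideals. The first is a variant of \cite[Proposition 4.4(v)]{Kwela}. The second is \cite[Proposition 6.3]{Kwela}, with essentially the original argument.

\begin{lemma}
\label{countable}
Let $\I$ be unboring, let $f$ be any function on $\omega$ and let $\cC$ be a countable family of sets. Then there is a $B\notin\I$ for which one of the following holds:
\begin{enumerate}
\item $f|B$ is constant;
\item $f|B$ is finite-to-one and $f[B]\subseteq C$ for some $C\in\cC$;
\item $f|B$ is finite-to-one and $f[B]\cap C$ is finite for all $C\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_0,C_1,\ldots$ list the members of $\cC$ together with the singletons $\{f(n)\}$. Put
$$p(n)=\min\{i:\ f(n)\in C_i\},\qquad q(n)=\min\{m:\ f(m)=f(n)\}.$$
The injection $g(n)=(p(n),q(n),n)$ does not witness $\BI\leq_K\I$, so $B=g^{-1}[E]\notin\I$ for a set $E$ of one of the three kinds.

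If $E$ is of kind (1), then $q$, and hence $f$, is constant on $B$.

If $E$ is of kind (2), then $p$ has a constant value $i$ on $B$, while $q$, and hence $f$, is finite-to-one on $B$. So $f[B]$ is an infinite subset of $C_i$, and therefore $C_i\in\cC$.

If $E$ is of kind (3), then $p$ is finite-to-one on $B$. Since $f(n)\in C_i$ implies $p(n)\leq i$, every $B\cap f^{-1}[C_i]$ is finite. This gives (3).
\end{proof}

\begin{lemma}
\label{boring}
For a boring ideal $\I$, all spaces in $\FinBW(\I)$ are boring.
\end{lemma}

\begin{proof}
Let $g$ witness $\BI\leq_K\I$ and suppose that $X\in\FinBW(\I)$ is not boring. Take injective sequences $(x_{i,j})_{j}$, for $i\in\omega$, with distinct limits $x_i$. Any two of them share only finitely many terms, so after dropping finitely many terms from each we may assume that all $x_{i,j}$ are distinct. Put $f(n)=x_{i,j}$ when $g(n)\in\{(i,j)\}\times\omega$, and find $B\notin\I$ such that $f|B$ converges to some $z$.

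If $g[B]$ has infinite intersection with the line $\{(i,j)\}\times\omega$, then $z=x_{i,j}$. If it has infinite intersection with the plane $\{i\}\times\omega^2$ but with none of the lines in it, then $z=x_i$. So $g[B]$ has infinite intersection with at most one line and at most two planes. Hence $g[B]\in\BI$ and $B\in\I$, a contradiction.
\end{proof}

\begin{remark}
\label{bijection}
In \cite{Kwela} boring ideals are first defined by requiring a bijective witness, and this is then shown to be equivalent to $\BI\leq_K\I$. For completeness, here is the reason. If $(g_0,g_1,g_2)$ is a witness, then so is the injection $h(n)=(g_0(n),g_1(n),n)$. The range of $h$ has an infinite subset $h[N]$ of one of the three kinds. Then $N\in\I$, so $h$ remains a witness when $h|N$ is replaced by a bijection of $N$ onto $\omega^3\setminus h[\omega\setminus N]$.
\end{remark}

\section{Counting Mr\'{o}wka spaces}

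Fix infinite sets $T_s\subseteq\omega$, for $s\in 2^{<\omega_1}$, such that
$$T_{s^\frown 0}\cap T_{s^\frown 1}=\emptyset\qquad\text{and}\qquad T_t\subseteq^* T_s\ \text{ whenever } s\subseteq t.$$
(Start with $\omega$ and split each set into two infinite parts. At a node of limit length, take an infinite set almost contained in each of the countably many preceding sets.) For a branch $x\in 2^{\omega_1}$, collect the halves which $x$ does not choose:
$$A^x_\alpha=T_{(x|\alpha)^\frown(1-x(\alpha))},\qquad \cA_x=\{A^x_\alpha:\ \alpha<\omega_1\}.$$
If $\alpha<\beta$, then $A^x_\beta\subseteq^* T_{x|(\alpha+1)}$, and the latter set is disjoint from $A^x_\alpha$. So $\cA_x$ is an AD family of size $\aleph_1$.

\begin{theorem}
\label{count}
If $\I$ is unboring, then $\Phi(\cA_x)\in\FinBW(\I)$ for all but at most $\cc$ branches $x\in 2^{\omega_1}$.
\end{theorem}

\begin{proof}
Say that $f$ is \emph{bad for $x$} if $f$ is a sequence in $\Phi(\cA_x)$ and no $f|B$ with $B\notin\I$ converges in $\Phi(\cA_x)$. There are only $\cc$ sequences in $\omega\cup[\omega]^\omega\cup\{\infty\}$, so it suffices to show that no sequence is bad for two branches.

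Suppose that $f$ is bad for $x$ and for $y\neq x$, and let $\delta$ be least with $x(\delta)\neq y(\delta)$. Then $A^y_\delta=T_{x|(\delta+1)}$, so $A^x_\beta\subseteq^* A^y_\delta$ for all $\beta>\delta$. Thus every member of $\cA_x$ is almost contained in a member of the countable family
$$\cC=\{A^x_\alpha:\ \alpha\leq\delta\}\cup\{A^y_\delta\}\subseteq\cA_x\cup\cA_y.$$
Let $B\notin\I$ be given by Lemma \ref{countable} for $f$ and $\cC$. In case (1), $f|B$ converges in both spaces. In case (2), it converges to $C$ in $\Phi(\cA_x)$ or in $\Phi(\cA_y)$, by (C1). In case (3), $f[B]$ has finite intersection with every member of $\cA_x$, so $f|B$ converges to $\infty$ in $\Phi(\cA_x)$, by (C2). Each case is a contradiction.
\end{proof}

\section{Main results}

Since CH implies $2^{\aleph_0}<2^{\aleph_1}$, the following contains \cite[Theorem 6.6]{Kwela} in full.

\begin{theorem}
\label{main}
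For an ideal $\I$ consider the conditions:
\begin{itemize}
\item[(a)] $\I$ is unboring;
\item[(b)] $\FinBW(\I)$ contains a space which is not boring;
\item[(c)] $\FinBW(\I)$ contains an uncountable Mr\'{o}wka space;
\item[(d)] $\FinBW(\I)$ contains an uncountable separable space.
\end{itemize}
Conditions (a) and (b) are equivalent. If $2^{\aleph_0}<2^{\aleph_1}$, then all four are equivalent.
\end{theorem}

\begin{proof}
(a)$\implies$(b): Let $\cA$ be a countably infinite AD family. Lemma \ref{countable} with $\cC=\cA$, together with (C1) and (C2), gives $\Phi(\cA)\in\FinBW(\I)$. This space is not boring, as each $A\in\cA$ is the limit of an injective sequence.

(b)$\implies$(a): Apply Lemma \ref{boring}.

(a)$\implies$(c): If $\cc<2^{\aleph_1}$, then some $\Phi(\cA_x)$ is in $\FinBW(\I)$ by Theorem \ref{count}.

(c)$\implies$(d): The set $\omega$ is dense in every Mr\'{o}wka space.

(d)$\implies$(b): Apply Lemma \ref{limits}.
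\end{proof}

The same count handles many ideals at once.

\begin{corollary}
If $2^{\aleph_0}<2^{\aleph_1}$, then a single Mr\'{o}wka space of size $\aleph_1$ belongs to $\FinBW(\I)$ for all Borel unboring ideals $\I$.
\end{corollary}

\begin{proof}
There are at most $\cc$ such ideals, and each excludes at most $\cc$ branches.
\end{proof}

\begin{remark}
The families $\cA_x$ are not maximal. Maximality is not part of \cite[Theorem 6.6]{Kwela}, but it is a by-product of the original proof and is used in \cite[Section 11]{Kwela} for an application to Hindman spaces. We do not reprove that application.
\end{remark}

\section{An example and an open problem}

We finish by showing that the cardinal inequality in Theorem \ref{main} can be neither dropped nor replaced by Martin's axiom. Fix distinct $r_\alpha\in 2^\omega$, for $\alpha<\omega_1$, and put $b_\alpha=\{r_\alpha|n:\ n\in\omega\}$. Let $\J$ be the ideal of those subsets of $2^{<\omega}$ which have infinite intersection with only finitely many $b_\alpha$. The poset used below is a variant of almost disjoint coding (see \cite{MS}).

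\begin{proposition}
The ideal $\J$ is unboring. If MA($\sigma$-centered) holds and CH fails, then $\FinBW(\J)$ contains no uncountable separable space.
\end{proposition}

\begin{proof}
The ordinal space $\omega^2+1$ is not boring, so by Lemma \ref{boring} the first claim follows once we show that this space is in $\FinBW(\J)$. Given $f:2^{<\omega}\to\omega^2+1$, choose infinite sets $c_\alpha\subseteq b_\alpha$ on which $f$ converges. The space is countable, so there are distinct $\alpha_0,\alpha_1,\ldots$ such that all $f|c_{\alpha_k}$ have the same limit $z$. Let $(V_k)$ be a decreasing base at $z$. Then $B=\bigcup_k(c_{\alpha_k}\cap f^{-1}[V_k])$ is not in $\J$ and $f|B$ converges to $z$.

For the second claim, suppose that $X\in\FinBW(\J)$ is uncountable and separable, and identify a countable dense subset of $X$ with $\omega$. By Lemma \ref{limits}, there are infinite sets $A_\alpha\subseteq\omega$, for $\alpha<\omega_1$, whose increasing enumerations converge to distinct points $z_\alpha$. We will find $f:2^{<\omega}\to\omega$ such that, for every $\alpha$, some tail of $(f(r_\alpha|n))_n$ is a nondecreasing unbounded sequence in $A_\alpha$. Then $f|b_\alpha$ converges to $z_\alpha$. So a set on which $f$ converges has infinite intersection with at most one $b_\alpha$, and hence belongs to $\J$. This contradicts $X\in\FinBW(\J)$.

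A condition is a triple $(m,\varphi,F)$, where $m\in\omega$, $\varphi:2^{\leq m}\to\omega$, $F\subseteq\omega_1$ is finite, and $\varphi(r_\alpha|m)\in A_\alpha$ for all $\alpha\in F$. A condition $(m',\varphi',F')$ extends it if $\varphi\subseteq\varphi'$, $F\subseteq F'$, and $(\varphi'(r_\alpha|n))_{m\leq n\leq m'}$ is a nondecreasing sequence in $A_\alpha$ for all $\alpha\in F$. Finitely many conditions with the same $\varphi$ have a common extension, so this poset is $\sigma$-centered.

For $\beta<\omega_1$ and $k\in\omega$, the conditions with $\beta\in F$, $m>k$ and $\varphi(r_\beta|m)>k$ form a dense set. Indeed, given any $(m,\varphi,F)$, let $F'=F\cup\{\beta\}$ and take $m'>\max(m,k)$ such that the nodes $r_\alpha|m'$, for $\alpha\in F'$, are distinct. Let $\varphi'$ send each such node to an element of $A_\alpha$ greater than $k$ and $\varphi(r_\alpha|m)$, and every other new node $t$ to $\varphi(t|m)$. Then $(m',\varphi',F')$ is an extension as required.

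Take a filter meeting these $\aleph_1$ dense sets. The union of the functions $\varphi$ occurring in it is the desired $f$.
\end{proof}

\begin{problem}
Suppose that $\FinBW(\I)$ contains an uncountable separable space for every unboring ideal $\I$. Does it follow that $2^{\aleph_0}<2^{\aleph_1}$?
\end{problem}

\end{document}
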